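\documentclass{amsart}
\usepackage{amssymb}

\swapnumbers
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\numberwithin{equation}{section}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\PP{\mathbb P}
\def\CB{\mathcal B}
\def\mult{\operatorname{mult}}
\let\ge\geqslant
\let\le\leqslant
\let\sminus\smallsetminus

\begin{document}

\title{Zariski $k$-plets of a given genus via floor diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the logarithmic asymptotics of the size of the largest Zariski $k$-plet of irreducible plane curves of degree~$m$ and genus $g=o(m^2)$: it is $(6m+4g)\log\bigl(m^2/(3m+g)\bigr)$. In particular, the largest $k$-plet of rational curves has $m^{6m+o(m)}$ members. This growth is attained by projectively rigid curves with abelian fundamental groups.
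\end{abstract}

\keywords{Zariski pair, rigid curve, floor diagram, Severi variety}
\subjclass{Primary: 14H50; Secondary: 14H10, 14H30, 14N10}

\maketitle

\section{Introduction}

\subsection{Motivation and principal results}
All curves in this paper are complex and reduced, the \emph{genus} is the geometric genus, and the \emph{type} of a singular point is its embedded topological type. An \emph{equisingular deformation family} is a connected component of the space of plane curves with a given degree and set of singularities. Following Degtyarev~\cite{Deg}, we say that $k$ irreducible curves form a \emph{Zariski $k$-plet} if they have the same degree and set of singularities but lie in pairwise distinct families. A curve is \emph{rigid} if its family is a single orbit of $PGL_3(\C)$.

The subject began with Zariski's six-cuspidal sextics~\cite{Zariski}, which differ by the fundamental group of the complement. Greuel, Lossen, and Shustin~\cite{GLS} showed that a space of equisingular curves can be reducible even when all these groups are abelian. The main theorem of~\cite{Deg} gives, in each degree $m\ge8$, a $k$-plet of $2^{3m/2+o(m)}$ irreducible curves with abelian groups; their genus is about $m/4$. These are the largest $k$-plets that I have found in the literature. L\"onne and Penegini~\cite{LP} obtained subexponential $k$-plets whose members are also topologically distinct. Kulikov and Shustin~\cite{KS} constructed rigid curves of any genus, as well as rigid families consisting of arbitrarily many orbits.

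We prove a superexponential lower bound, valid already for rational curves, and a matching upper bound. Throughout, we put
$$
n=3m+g-1,\qquad L=\log(m^2/n).
$$
Thus, $n$ is the dimension of the Severi variety of curves of degree~$m$ and genus $g\ge0$. In the two theorems below, $L_0$ and~$c_0$ are absolute constants.

\begin{theorem}\label{th.main}
If $L\ge L_0$, there is a set of singularities shared by at least
$$
\exp\bigl((6m+4g)L-c_0\,n\log L\bigr)
$$
pairwise distinct equisingular deformation families of irreducible plane curves~$C_i$ of degree~$m$ and genus~$g$. All curves~$C_i$ are rigid, and $\pi_1(\PP^2\sminus C_i)=\Z_m$.
\end{theorem}

\begin{theorem}\label{th.upper}
If $L\ge L_0$, the irreducible plane curves of degree~$m$ and genus~$g$, with all possible singularities, form at most
$$
\exp\bigl((6m+4g)L+c_0\,n\log L\bigr)
$$
equisingular deformation families.
\end{theorem}

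Theorems~\ref{th.main} and~\ref{th.upper} are proved in Sections~\ref{proof.main} and~\ref{proof.upper}, respectively. Denote by $Z(m,g)$ the largest size of a Zariski $k$-plet of degree~$m$ and genus~$g$.

\begin{corollary}
If $m\to\infty$ and $g=o(m^2)$, then
$$
\log Z(m,g)\sim(6m+4g)\log\frac{m^2}{3m+g}.
$$
For rational curves, $\log Z(m,0)=6m\log m+O(m\log\log m)$. \qed
\end{corollary}

For example, in the genus of the curves of~\cite{Deg}, the true size is $m^{7m+o(m)}$. The theorems also cover $g=[\gamma m^2]$ for a small fixed $\gamma>0$, where they give $k$-plets of size $\exp(cm^2)$, $c>0$. In that range the two bounds have the same order but different constants, see~\ref{questions}.

\subsection{Other results and tools}
The exponent is the sum of two terms. The Severi variety has degree about $\exp(3(m+g)L)$, and there are about $\exp(nL)$ ways to use up its $n$ parameters by imposing extra singularities. For the upper bound, the second term comes from B\'ezout's theorem with multiplicities, applied to derivatives of the discriminant (Proposition~\ref{bezout}). For the lower bound, it is the number of ways to make the curve pass through about $n$ of its own nodes. As a by-product, we get the logarithmic asymptotics of the Severi degrees, uniformly in the genus (Corollary~\ref{cor.severi}).

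Several ingredients are borrowed. The floor decomposition is due to Brugall\'e and Mikhalkin~\cite{BM}, see also~\cite{FM}. The gluing in Section~\ref{S.floors} is a quantitative form of Viro's patchworking; its local models, and the factor~$w^2$ for an edge of weight~$w$, are those of Mikhalkin~\cite{Mikhalkin} and Shustin~\cite{Shustin}. In patchworking, the small parameters are free. To obtain rigid curves, we let a part of the curve itself determine them, by a von Staudt construction with repeated squaring, as in~\cite{GPS}.

\subsection{Contents of the paper}
Section~\ref{S.upper} contains the upper bound. In Section~\ref{S.floors}, we glue curves from graphs of functions, and Section~\ref{S.scaffold} describes an auxiliary rigid configuration. The curves are constructed in Section~\ref{S.construction}. Their singularities and fundamental groups are studied in Sections~\ref{S.sing} and~\ref{S.group}, and they are counted in Section~\ref{S.count}.

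We always assume that $L$ is sufficiently large; since $L<\log m$, so is~$m$. The constants implied by $O(\cdot)$ and~$\asymp$ are absolute, and $c$ stands for various positive absolute constants.

\section{The upper bound}\label{S.upper}

\subsection{The discriminant}
The total Milnor number~$\mu$ is upper semicontinuous on the space of reduced curves of degree~$m$. In a connected family with constant~$\mu$, singular points neither split~\cite{Le} nor change type~\cite{LR}. Hence, the equisingular deformation families are the connected components of the level sets of~$\mu$. By a \emph{stratum} we mean the closure, in the projective space of all curves, of an irreducible component of a level set.

\begin{proposition}\label{bezout}
Let $W$ be an irreducible closed subvariety of the space of curves of degree~$m$, and let $D=3(m-1)^2$. Then
$$
\sum_S\mult_SW\le\frac{D^k}{k!}\deg W,
$$
the sum running over the strata $S\subset W$ of codimension~$k$ in~$W$.
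\end{proposition}

\begin{proof}
Let $\Delta$ be the discriminant; it has degree~$D$. We use the following standard fact, see~\cite{Dimca}: the multiplicity of~$\Delta$ at a reduced curve~$F$ is $\mu(F)$, and $\Delta(F+tG)$ has order $\mu(F)$ at $t=0$ whenever the form~$G$ does not vanish at the singular points of~$F$. Fix a form~$G$ that has this property for a generic member of each stratum.

We may assume that $W$ contains a stratum~$S$. Let $\mu(W)$ be the generic value of~$\mu$ on~$W$, and let $P(F)$ be the coefficient of~$t^{\mu(W)}$ in $\Delta(F+tG)$. It cuts on~$W$ a divisor $\sum a_iW_i$ of degree at most $D\deg W$, and $\mu(W_i)>\mu(W)$ whenever $W_i\supset S$.

If $S\ne W$, then $\mu(S)>\mu(W)$ by the definition of a stratum, so that $S$ lies in some~$W_i$. By induction on the codimension~$k$ of~$S$, it follows that $\mu(S)-\mu(W)\ge k$. Since $P$ is a derivative of~$\Delta$ of order $\mu(W)$, it has multiplicity at least~$k$ along~$S$. Therefore (see~\cite[\S12.4]{Fulton}),
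$$
k\mult_SW\le\sum a_i\mult_SW_i.
$$
It remains to sum over~$S$ and use induction on~$k$, the case $k=0$ being trivial.
\end{proof}

\subsection{Severi degrees}
The closure $V_{m,g}$ of the set of irreducible curves of degree~$m$ and genus~$g$ has pure dimension~$n$. Its degree $N_{m,g}$ is given by the following rule, see~\cite{BM} and~\cite[Section~1]{FM}.

A \emph{floor diagram} is a connected multigraph on the vertices $1,\ldots,m$ with $m+g-1$ edges. Each edge is directed towards its larger endpoint and has a positive integer weight. It is required that the \emph{divergence} $\operatorname{div}v$ of each vertex (outgoing minus incoming weight) be at most~$1$. To \emph{mark} a diagram, one joins each vertex~$v$ to $1-\operatorname{div}v$ new sinks, inserts a midpoint in each original edge, and extends the order of the vertices to a linear order of all $n$ points, compatible with the directions. Then $N_{m,g}$ is the number of isomorphism classes of marked diagrams, each counted with the product of the squares of the weights of its original edges.

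\begin{lemma}\label{severi}
One has $\log N_{m,g}\le3(m+g)L+O(n\log L)$.
\end{lemma}

\begin{proof}
Let $\beta=n/m^2=\exp(-L)$. Choose a spanning tree in each diagram. Each of the $n$ ordered points is a vertex, a sink, or the midpoint of an edge in or outside the tree; this gives at most $4^n$ possibilities. The $m$ sinks can be attached in at most $m^m\le\beta^{-m}\exp n$ ways. An edge with a given midpoint and given \emph{length}~$l$ (the difference of its endpoints) has at most $l$ positions. The weights in the tree are determined by the other data, since the sinks determine the divergences.

The edges passing between $i$ and $i+1$ have total weight at most~$i$. Hence, the weights~$w$ and lengths~$l$ satisfy $\sum wl\le m^2$, that is, $\prod\exp(-\beta wl)\ge\exp(-n)$. Thus,
$$
N_{m,g}\le\exp(O(n))\,\beta^{-m}
\Bigl(\sum_{l,w\ge1}lw^2\exp(-\beta wl)\Bigr)^{g}
\Bigl(\sum_{l\ge1}l\max_{w\ge1}w^2\exp(-\beta wl)\Bigr)^{m-1}.
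$$
The first sum is $O\bigl(\sum_l l(\beta l)^{-3}\bigr)=O(\beta^{-3})$. The second one is
$$
O\Bigl(\sum_l l(\beta l)^{-2}\exp(-\beta l/2)\Bigr)=O(\beta^{-2}L),
$$
and the statement follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th.upper}}\label{proof.upper}
The number of families does not exceed that of the strata contained in~$V_{m,g}$. By Proposition~\ref{bezout}, the latter is at most
\begin{equation}
N_{m,g}\sum_{k\le n}\frac{D^k}{k!}\le N_{m,g}\Bigl(\frac{3D}n\Bigr)^n
 =N_{m,g}\exp\bigl(nL+O(n)\bigr).\label{eq.upper}
\end{equation}
Now apply Lemma~\ref{severi}. \qed

\section{Floors and necks}\label{S.floors}

\subsection{Buildings}
Let $(x,y)$ be affine coordinates in~$\PP^2$, and let $O$ be the point at infinity of the vertical lines.

A \emph{building} is a finite connected directed graph without loops, with the following additional data. Each edge~$e$, called a \emph{neck}, goes from~$e_-$ to~$e_+$ and has an integer weight $w_e\ge1$, a center $b_e\in\C$, and a radius $r_e>0$. Each vertex~$v$, called a \emph{floor}, carries a rational function
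$$
R_v=F_v(x)\prod_{e_+=v}(x-b_e)^{w_e}\prod_{e_-=v}(x-b_e)^{-w_e},
$$
where $F_v$ is a polynomial. We require that $R_v$ have a pole of some order $d_v\ge1$ at infinity, and that the disks $|x-b_e|\le3r_e$, $e\ni v$, be disjoint and contain no roots of~$F_v$.

Consider the Banach algebra of Laurent series $f=\sum f_i\xi^i$ with the norm $\|f\|=\sum|f_i|$. Write $f=[f]_-+[f]_+$, where $[f]_-$ collects the terms with $i<0$. A \emph{correction} for a neck~$e$ is an element~$h_e$ of this algebra involving exponents $i\le-2$ only. We regard it as a function of~$x$ by letting $\xi=(x-b_e)/r_e$.

Given corrections for all necks, let $y_v$ be obtained from~$R_v$ by replacing each factor $x-b_e$ with $(x-b_e)\exp h_e$. This function is defined outside the disks $|x-b_e|<r_e$, $e\ni v$. Put $U_e=\xi\exp h_e$. Then
$$
y_{e_+}=(A_eU_e)^{w_e},\qquad y_{e_-}=(A_eq_e/U_e)^{w_e},
$$
where $A_e$ and~$q_e$ are holomorphic and have no zeros for $|\xi|\le3$. Only $A_e^{w_e}$ matters below, whereas $q_e$ involves a choice of a root of order~$w_e$. The \emph{gluing equation} is
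\begin{equation}
U_e=\xi-[q_e/U_e]_-.\label{eq.glue}
\end{equation}
It says that $\sigma_e=U_e+q_e/U_e$ equals $\xi+[q_e/U_e]_+$ and thus extends holomorphically to the disk $|\xi|\le1$.

\begin{proposition}\label{glue}
Assume that the functions~$y_v$ are pairwise distinct and that, for each neck, \eqref{eq.glue} holds and $\|h_e\|,\|q_e\|<1/100$. Then the graphs $y=y_v(x)$ and the immersed annuli
$$
u^2-\sigma_e(\xi)u+q_e(\xi)=0,\qquad y=(A_eu)^{w_e},\qquad|\xi|\le1,
$$
form an irreducible algebraic curve~$C$, whose equation is monic in~$y$. Its degree is $\sum d_v$, and its genus is the first Betti number of the building. The branches of~$C$ at~$O$ correspond to the floors with $d_v\ge2$; they are of type $(d_v-1,d_v)$ and are tangent to the line at infinity. All other branches are smooth.
\end{proposition}

\begin{proof}
By Rouch\'e's theorem, each of the functions $\sigma_e\pm2\sqrt{q_e}$ has one simple zero in the unit disk. Hence, the quadratic equation defines a smooth annulus, and it is immersed because $u\ne0$. On its boundary one has $u=U_e$ or $u=q_e/U_e$. Thus, the pieces fit together to a closed connected Riemann surface of the stated genus.

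The functions $x$ and~$y$ are meromorphic on this surface, and their only poles are the points at infinity of the floors, of orders $1$ and~$d_v$, respectively. The map to the plane is birational onto its image since the functions~$y_v$ are distinct. All statements follow.
\end{proof}

\begin{proposition}\label{converse}
Let $C$ be as above, with some $d_v\ge3$, and let $C_\theta$ be an analytic equisingular deformation of~$C$ preserving $O$ and the tangent at~$O$. Then, for small~$\theta$, the curve $C_\theta$ is given by Proposition~\ref{glue} with the same graph, weights, radii, and degrees~$d_v$, and with $F_v$, $b_e$, $h_e$, $q_e$ depending continuously on~$\theta$.
\end{proposition}

\begin{proof}
The curves admit a simultaneous normalization, on whose fibers $x$ has constant degree. The ramification points of~$x$ stay inside the annuli, so that $C_\theta$ still splits into graphs and annuli. The function~$y$ has no poles with $x\ne\infty$, as all branches at~$O$ are tangent to the line at infinity. Hence, the orders~$d_v$ are preserved.

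Extracting the zeros of~$y_v$ and its winding numbers along the boundary circles, and applying Cauchy's formula to the logarithm of what remains, we obtain a unique representation
$$
y_v=F_v\prod_{e\ni v}\bigl((x-b_e)\exp h_{v,e}\bigr)^{\pm w_e},
$$
where $h_{v,e}$ is holomorphic outside the disk of~$e$ and vanishes at infinity. A unique small shift of~$b_e$ makes $h_e:=h_{e_+,e}$ of order $O(\xi^{-2})$.

The function~$y$ has no zeros on the annulus, and $u=y^{1/w_e}/A_e$ is still single-valued there. Its boundary values are $U_e$ and $q_e\xi^{-1}\exp(-h_{e_-,e})$. Their product extends to the disk without zeros; hence, $h_{e_-,e}=h_e$ by Liouville's theorem. Their sum also extends to the disk, which is~\eqref{eq.glue}.
\end{proof}

\section{The scaffold}\label{S.scaffold}

For the rest of the paper, we let
$$
T=[m/L],\qquad K=7^4,\qquad \epsilon_k=(-1/2)^{4^k}\quad(k\ge0),\qquad \eta=\epsilon_{14T}.
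$$

\subsection{A ruler construction}
Consider an auxiliary plane with affine coordinates $(X,Y)$, and let $O'$ be the point at infinity of its vertical lines. Below, $i$ runs over $0,\ldots,K$ and $k$ runs over $1,\ldots,14T$. The \emph{scaffold} consists of
\begin{itemize}
\item the \emph{columns}: the line at infinity and the lines $X=i$, $X=\epsilon_0$, $X=\epsilon_k$;
\item the \emph{straight beams} $Y=i$, $Y=\epsilon_k$, $Y=X$, $Y=X+1$, $Y=2X+1$;
\item three more beams: the cubics $Y=X^2+(X^3-2)$ and $Y=X^2+2(X^3-2)$, and the quartic $Y=X^4$.
\end{itemize}
Its \emph{marked points} are the points at infinity of $Y=0$ and $Y=X$, the integer points of the square $[0,K]^2$, and the points
$$
(\epsilon_0,0),\quad(\epsilon_{k-1},\epsilon_k),\quad(\epsilon_k,\epsilon_k),\quad
p_k=(\epsilon_k-1,\epsilon_k),\quad p_0=(-1,-1).
$$

\subsection{A quadratic transformation}
Let $\alpha=\sqrt[3]2$. The line $\Lambda$ given by $Y+\alpha X+\alpha^2=0$ has no rational points. The two cubics meet transversally at the points $B_1',B_2'\in\Lambda$ given by $Q(X):=X^2+\alpha X+\alpha^2=0$. The polynomial $X^4+\alpha X+\alpha^2$ is positive on the real line, prime to~$Q$, and not a square; hence, it has four simple nonreal roots. Let $\beta$ be one of them, and put
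$$
x=\frac1{X-\beta},\qquad y=\frac{Q(X)}{(X-\beta)(Y+\alpha X+\alpha^2)}.
$$
This is a quadratic transformation with the base points $O'$, $B_1'$, $B_2'$. The base points of its inverse are $O$ and the two points $B_1$, $B_2$ given by $y=Q(X)=0$.

We transfer the scaffold to the $(x,y)$-plane and add $B_1$, $B_2$ to the marked points. All marked points are now finite, and the columns are vertical lines. The beams become graphs of rational functions~$R_v$ whose finite poles are simple. The quartic has three finite poles and $d_v=2$; each other beam has one finite pole and $d_v=1$. All beams except the cubics pass through $B_1$ and~$B_2$. Since $\epsilon_k\to0$, all coordinates and coefficients are bounded, and the residues and leading coefficients are bounded away from zero.

\begin{lemma}\label{poles}
The finite poles of the beams are pairwise distinct. They are at a distance at least~$c$ from the zeros of the beams and from the abscissas of the marked points and of the crossings of straight beams.

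Let $\Sigma$ be the set of these poles and of the abscissas of the columns, and let $\delta(b)$ be the distance from $b\in\Sigma$ to the rest of~$\Sigma$. Then $\delta(b)\ge c\eta$ and $\prod_b\min\{1,\delta(b)/4\}\ge\eta^5$.
\end{lemma}

\begin{proof}
The poles correspond to the intersections of the beams with~$\Lambda$ other than $B_1'$, $B_2'$. Two rational lines cannot meet on~$\Lambda$. The cubics give the points $(\alpha-1/i,\,\alpha/i-2\alpha^2)$, $i=1,2$, which lie on no rational line, and the quartic gives nonreal points. Thus, the poles are distinct.

At each pole, $X$ is irrational and $Q(X)\ne0$, and the poles accumulate at $X=-\alpha$ only. At the other points listed, $X\in\Q\cup\infty$ or $Q(X)=0$, and these points accumulate at finitely many rational values only. This gives the lower bound on the distances.

Finally, $\Sigma$ consists of a fixed finite set and the sequences $X=\epsilon_k$ and $X=-\alpha-\epsilon_k/\alpha$. One has $\delta\ge c\epsilon_k$ for their $k$-th terms, $\delta\ge c\eta$ for their two limits, and $\delta\ge c$ otherwise. It remains to note that $\prod_{k=1}^{14T}\epsilon_k\ge\eta^{4/3}$.
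\end{proof}

\subsection{Rigidity}
Let $z$ be the vector formed by the coordinates $(x_p,y_p)$ of the marked points, the abscissas~$a$ of the columns, and the finite poles and the coefficients of the numerators of the beams. We use the maximum norm and denote by~$z^0$ the value of~$z$ at the scaffold. Each incidence between a marked point and a beam or column gives an equation $R_v(x_p)-y_p=0$ or $x_p-a=0$. We also consider five \emph{normalizing equations}, which fix $B_1$, $B_2$, and the ordinate of~$p_0$.

\begin{proposition}\label{scaffold}
There is a square system $\Psi(z)=0$, consisting of the normalizing equations and some incidence equations, such that $\|\Psi'(z^0)^{-1}\|\le\eta^{-\kappa_0}$ for an absolute integer constant $\kappa_0\ge0$. For each marked point, the system contains its incidences with two curves that meet there at an angle at least~$c$.
\end{proposition}

\begin{proof}
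Consider a first order deformation of~$z^0$ preserving all incidences. Modulo projective vector fields vanishing at~$O$, we may assume that it fixes $B_1$ and~$B_2$. Transfer it to the auxiliary plane. The straight beams remain lines, the columns still pass through~$O'$, and the cubics still pass through $B_1'$, $B_2'$. A beam of degree $d=3$ or~$4$ remains the graph of a quotient of polynomials of degrees $d$ and $d-1$; hence, its variation is a polynomial in~$X$ of degree less than~$2d$.

Subtract a projective field~$\zeta$, vanishing at~$O'$, so as to fix $(0,0)$, $(1,1)$, and the point at infinity of $Y=0$. Then the following objects are fixed, one after another:
\begin{itemize}
\item the line at infinity and the lines $X=0,1$, $Y=0,1$, $Y=X$, $Y=X+1$;
\item the integer grid, the line $Y=2X+1$, and the points $(\epsilon_0,0)$, $p_0$;
\item the cubics and the quartic, which pass through marked points with $X=2,\ldots,7$ and $X=0,\ldots,7$, respectively;
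\item all remaining lines and points, since $\epsilon_k=\epsilon_{k-1}^4$.
\end{itemize}
It follows that $\zeta$ is tangent to both cubics at $B_1'$, $B_2'$. Thus, $\zeta$ vanishes at all three base points and is projective in the $(x,y)$-plane as well.

We conclude that the original deformation is induced by a projective field. This field preserves the line at infinity, which is tangent at~$O$ to a branch of the image of the quartic. Hence, the kernel of the linearized incidence equations is the Lie algebra of the five dimensional group preserving $O$ and this line. The normalizing equations are independent on it.

For each marked point, take the two curves that determine it above; for the three initial points and for $B_1$, $B_2$, take any fixed transversal pair. The differentials of these incidences are independent. Extend them to a basis of the differentials of all incidences and add the normalizing equations. The resulting matrix $\Psi'(z^0)$ is invertible.

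The entries of each row are values at a single~$\epsilon_k$ of rational functions from a fixed finite list, defined over a fixed number field, and each~$k$ is used in $O(1)$ rows. Hence, all minors have logarithmic height $O(4^{14T})=O(\log(1/\eta))$. The estimate follows from Cramer's rule and Liouville's inequality.
\end{proof}

\section{The construction}\label{S.construction}

We fix the following additional notation:
$$
\kappa=\kappa_0+10,\quad r=\epsilon_{6T+1},\quad M=r^{-m^2},\quad s=\lceil m/T\rceil,\quad I_i=\{iT+1,\ldots,iT+T\}.
$$
For $1\le k\le6T$, \emph{column~$k$} is the column $X=\epsilon_k$. Its abscissa in the scaffold is denoted by~$a_k$; the distance from~$a_k$ to the rest of~$\Sigma$ is much larger than~$r$.

\subsection{Plans}\label{plans}
Our buildings have floors of three kinds: the beams, the \emph{rows} $1,\ldots,7T$, and $\ell$ \emph{shelves}. The last three rows are called \emph{roofs}, and the last one is the \emph{top}.

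Some simple roots of the polynomials~$F_v$ of the rows are called \emph{ends}. The top has an end at each column of the scaffold; near this end, its graph will be almost vertical and will play the role of the column. A \emph{pin} is a pair $(k,j)$, standing for the crossing of column~$k$ and row~$j$. A neck, end, or shelf equipped with a pin will be required to pass through this crossing.

A \emph{plan} consists of the following necks, ends, and pins. Unless stated otherwise, necks have weight~$1$ and radius~$r$.
\begin{enumerate}
\item Each finite pole of a beam is the center of a neck of radius~$\eta^2$, called an \emph{anchor}. The three anchors of the quartic lead to the three roofs; all others lead to the top. Anchors have no pins.
\item For $j\le7T-3$, a neck leads from row~$j$ to row $j+2$. Its pin is $(k,j+1)$, where $k\in\{1,2,3\}$ and $k\equiv j\bmod3$.
\item\label{heavy} Fix a partition of~$g$ into $\min\{g,T\}$ parts~$g_i$ with $1\le g_i\le g/T+1$. For each $i=1,\ldots,\min\{g,T\}$, there are $g_i$ necks from row $4T+2i$ to row $4T+2i+2$, with arbitrary weights of sum~$T$. Their pins are $(k,4T+2i+1)$ with distinct~$k$, taken in~$I_4$ for $i$ even and in~$I_5$ for $i$ odd. Row $4T+2$ has $T$ ends, with the pins $(k,1)$, $k\in I_3$.
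\item\label{light} Fix a distribution of the shelves among the rows $j\in I_1$, at most $s$ to a row. Each shelf has a pin in $I_1\times I_3$ and receives a neck from its row, with a pin in $I_2\times I_2$. For each of its shelves, the row has an end with a pin in $I_3\times I_0$.
\end{enumerate}
In~\eqref{light}, we require that the necks of each row lie in distinct columns, and likewise for its ends. We also require that the pins of the shelves be distinct, that at most $4s$ shelves be pinned on any row, and that at most $4s$ necks lie in any column $k\in I_2$. Plans differing by permutations of the shelves or ends of a row are identified.

Let $\nu_j=2$ for $j=1,2$, let $\nu_j=64\kappa$ for the roofs, and let $\nu_j=1$ otherwise. The polynomial of row~$j$ will have $\nu_j$ roots besides the ends, and that of a shelf will be constant. Then $d_v=1$ for all floors except five: the quartic, the roofs, and one row with $d_v=T+1$. One has $\sum d_v=\ell+50T+O(1)$, and we choose $\ell$ so that $\sum d_v=m$. Without the necks in~\eqref{heavy}, the graph is a tree; hence, its first Betti number is~$g$.

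Define the \emph{level} $t_v$ to be $1$ for a beam and $t_j=\epsilon_{7T+j}^{-\nu_j}$ for row~$j$ and for the shelves pinned on it. The levels of the rows increase, and
\begin{equation}
\text{distinct levels differ by a factor of at least }\epsilon_{7T+1}^{-1}\ge M^{m^2}.\label{eq.gap}
\end{equation}
The roofs have levels $\eta^{-4\kappa}$, $\eta^{-16\kappa}$, $\eta^{-64\kappa}$. All other levels, as well as~$M$, are at most $\eta^{-1/64}$.

\subsection{The unknowns}
Fix a plan. The unknowns are the vector~$z$ (which includes the centers of the anchors and the ends of the top), the remaining ends~$a$ and centers~$b_e$, the abscissas~$x_p$ of the pins, and the corrections. They range over the convex domain~$\CB$ given by
\begin{gather*}
\|z-z^0\|<\eta^\kappa,\qquad|a-a_k|<r^2,\qquad|b_e-a_k|<r^2,\qquad|x_p-a_k|<r^2/4,\\
\|h_e\|<\eta^{2\kappa}\ \text{for the anchors},\qquad\|h_e\|<r^2\ \text{for the other necks},
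\end{gather*}
where $k$ is the column of the relevant pin.

The unknowns determine all functions~$y_v$. For the beams, this is clear. For row~$j$, put $y_j=P_jS_j$, where $S_j$ is the product of the factors $x-a$ of its ends and the corrected factors of its necks. The polynomial~$P_j$, of degree at most~$\nu_j$, is defined by two conditions: the graph of~$y_j$ passes through the marked point $p_{7T+j}$, and it has intersection index at least~$\nu_j$ with the beam $Y=X$ over the abscissa~$\tau$ of~$p_0$. For a shelf~$v$ with the pin $p=(k,j)$, the constant~$F_v$ is defined by $y_v(x_p)=y_j(x_p)$.

\begin{lemma}\label{sizes}
Each point of~$\CB$ defines a building. The polynomial~$P_j$ has $\nu_j$ roots, all within~$r^2$ of~$\tau$. For $|x|\le1/r$ in the domain of~$y_v$, the following holds.
\begin{enumerate}
\item\label{s1} One has $|y_v|\le Mt_v$ at a distance $\ge r/2$ from the poles of~$R_v$, and $|y_v|\ge t_v/M$ at a distance $\ge r/2$ from its zeros.
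\item\label{s2} For a roof, $|y_v|\ge\eta^{10}t_v$ at a distance $\ge\eta^2/2$ from the zeros of~$R_v$ and $\ge r/2$ from~$\tau$.
\item\label{s3} For $j\in I_3$ and $|x-\tau|\ge r$, one has $|y_j|\asymp t_j|x-\tau|\,|x-b'|/|x-b''|$, where $b'$, $b''$ are the centers of the necks of row~$j$. For a shelf with the pin $(k,j)$ and neck~$e$, one has $|y_v|\asymp t_j|x-b_e|/\epsilon_k$.
\end{enumerate}
Statements \eqref{s1} and~\eqref{s2} remain true if the factor of one end or neck is deleted from both $y_v$ and~$R_v$.
\end{lemma}

\begin{proof}
Each function~$R_v$ has at most $m$ zeros and poles, counted with multiplicities, so the corrections change its modulus by a factor of at most~$2$.

The zeros and poles of~$S_j$ are at a distance at least~$c$ from~$\tau$. Hence, $\log|S_j(\tau)|=O(m)$, and $S_j'/S_j=O(m)$ near~$\tau$. Write $P_j=c_j(x-\tau)^{\nu_j}+P_j^0$, where $\deg P_j^0<\nu_j$. The contact condition and Cauchy's estimates give
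$$
S_j(\tau)P_j^0(x)=y_{p_0}+O(\eta^\kappa)+O(m|x-\tau|)\quad\text{for }|x-\tau|\le1/m.
$$
For $p=p_{7T+j}$, one has $|x_p-\tau|\asymp\epsilon_{7T+j}$ and $|y_p-y_{p_0}|\asymp1$. Therefore, $|c_jS_j(\tau)|\asymp t_j$, and Rouch\'e's theorem locates the roots of~$P_j$. The conditions in the definition of a building now follow from Lemma~\ref{poles} and the choice of the columns.

Statement~\eqref{s3} follows too, since $|a_k-a_{k'}|\asymp\epsilon_k$ for $k<k'$. In~\eqref{s1}, each linear factor is at most $2/r$, and those that need a lower bound are at least $r/2$. In~\eqref{s2}, the nearest zero of~$S_j$ contributes at least $\eta^2/2$. Any other zero, close to a point $b\in\Sigma$, contributes at least $\delta(b)/4$, and Lemma~\ref{poles} applies.
\end{proof}

\subsection{The equations}
For a neck~$e$ with the pin $p=(k,j)$, the functions $q_e^{w_e}$ and
$$
u_e^{w_e}:=y_j(x_p)/A_e(x_p)^{w_e}
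$$
are holomorphic and nowhere zero on~$\CB$. Choose their roots $q_e$ and~$u_e$; there are $w_e^2$ choices. A plan with these choices is called \emph{decorated}.

For an end~$a$ of a row~$v$, let $Y_a=y_v/(x-a)$. Let $\tilde\Psi$ be obtained from~$\Psi$ by replacing $R_v(x_p)-y_p$ with $y_v(x_p)-y_p$, and $x_p-a$ with $x_p-a-y_p/Y_a(x_p)$. Consider the system
\begin{align}
z&=z-\Psi'(z^0)^{-1}\tilde\Psi,\label{e1}\\
x_p&=a+y_j(x_p)/Y_a(x_p),\label{e2}\\
a&=x_p-y_j(x_p)/Y_a(x_p),\label{e3}\\
b_e&=x_p-r\bigl(u_e+q_e/u_e-[q_e/U_e]_+\bigr)\big|_{x=x_p},\label{e4}\\
h_e&=\log\bigl(1-\xi^{-1}[q_e/U_e]_-\bigr).\label{e5}
\end{align}
Equation~\eqref{e1} imposes the normalization and the selected incidences of the scaffold, with the top in place of the columns. Equation~\eqref{e2} is imposed for each pin $p=(k,j)$, with $a$ the end of the top at column~$k$; it says that the top meets row~$j$ over~$x_p$. Equations \eqref{e3} and~\eqref{e4} say that an end~$a$ or a neck~$e$ with the pin~$p$ passes through this point, the neck doing so at $u=u_e$. Finally, \eqref{e5} is the gluing equation.

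\begin{proposition}\label{exist}
For each decorated plan, the system \eqref{e1}--\eqref{e5} has a unique solution in~$\CB$. It defines a rigid irreducible curve~$C$ of degree~$m$ and genus~$g$.
\end{proposition}

\begin{proof}
The right hand sides define a holomorphic map on~$\CB$. We estimate it using Lemma~\ref{sizes} and~\eqref{eq.gap}.

In \eqref{e2} and~\eqref{e3}, row~$j$ is lower than the row containing the end, so the fractions are at most $1/M$ in modulus. For a pinned neck, $t_{e_-}<t_j<t_{e_+}$ and
$$
|u_e|^{w_e}\le M^4t_j/t_{e_+},\qquad|q_e/u_e|^{w_e}\le M^6t_{e_-}/t_j\quad(|\xi|\le2).
$$
As $w_e\le m$, the quantities $|u_e|$, $\|q_e/u_e\|$, and $\|q_e\|$ are at most $1/M$. For an anchor, $|A_e|\ge\eta^{12-4\kappa}$ and $A_eq_e=O(\eta^{-2})$, so that $\|q_e\|\le\eta^{4\kappa-15}$. Finally, $\tilde\Psi-\Psi=O(\eta^{2\kappa})$, and each component of~$\Psi$ involves $O(1)$ variables and has bounded second derivatives. Hence, the right hand side of~\eqref{e1} is $z^0+O(\eta^{2\kappa-\kappa_0})$.

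Thus, $\CB$ is mapped into the concentric domain of half its size. By the Earle--Hamilton theorem~\cite{EH}, a holomorphic self-map of a bounded domain in a Banach space, with image at a positive distance from the boundary, has a unique fixed point. The functions~$y_v$ are distinct by Lemmas \ref{poles} and~\ref{sizes}, and Proposition~\ref{glue} gives the curve~$C$.

Let $C_\theta$ be a small analytic equisingular deformation of~$C$. The point~$O$, the marked points, and the pins are singular points of~$C$. They move continuously, keeping all their branches and the intersection indices of these branches. After a projective transformation depending on~$\theta$, we may assume that $O$, the tangent at~$O$, and the normalizing equations are preserved. By Proposition~\ref{converse}, the curve $C_\theta$ is given by nearby data. These data satisfy the conditions defining $P_j$ and the shelves, as well as \eqref{e1}--\eqref{e5}. By uniqueness, $C_\theta=C$.

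By the curve selection lemma, the orbit of~$C$ is open in its family. It is also closed there. Indeed, a curve in its boundary has an infinite stabilizer, and an irreducible curve with an infinite stabilizer has at most two singular points.
\end{proof}

\section{The singular points}\label{S.sing}

The curves may have singular points other than nodes and those imposed. We do not determine these points; the following bound is sufficient.

\subsection{The number of sets of singularities}

\begin{proposition}\label{types}
For given $m$ and~$g$, the curves of Proposition~\ref{exist} have at most $\exp O(n)$ distinct sets of singularities.
\end{proposition}

For the proof, enlarge each neck in column~$k$ by collars so that it lies over the disk $D_k=\{|x-a_k|\le2r\}$, and shrink the floors accordingly. The anchors keep their disks.

\begin{lemma}\label{dominate}
On the boundary of the disk of a neck~$e$, each of $|y_{e_\pm}|$ differs from any other $|y_v|$ by a factor greater than~$2$.
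\end{lemma}

\begin{proof}
On $\partial D_k$, floors of distinct levels are separated by Lemma~\ref{sizes}\eqref{s1}. Within a level~$t_j$, $j\in I_3$, we use Lemma~\ref{sizes}\eqref{s3}. Up to a bounded factor, $|y_v|/t_j$ equals $r^{\pm1}$ for the row if it has a neck over~$D_k$, and $r/\epsilon_{k'}$ for a shelf with the pin $(k',j)$ and a neck over~$D_k$. For the remaining floors, it is between $\epsilon_{3T}$ and $1/\epsilon_{2T}$. Since the pins of the shelves are distinct, the statement follows.

On the circle of an anchor, $|y_{e_-}|\asymp\eta^{-2}$, each roof is between $\eta^{10}t_v$ and $Mt_v$, and all other floors are $O(\eta^{-1})$.
\end{proof}

\subsection{Intersections of the pieces}\label{pieces}
We count intersections away from~$O$ by the argument principle. By Lemma~\ref{dominate}, the differences that occur have the winding number of their larger term.

\subsubsection{A neck and a floor}\label{neck.floor}
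Let the floor~$v$ be defined over the disk of~$e$. If $v$ is the top and the disk is~$D_k$, the intersection index is the winding number of $(y_v-y_{e_+})(y_v-y_{e_-})$, which is~$2$.

In all other cases, $y_v$ has no zeros in the disk. For each branch $f$ of $y_v^{1/w_e}/A_e$, the function
$$
f^2-\sigma_ef+q_e=(f-U_e)(f-q_e/U_e)
$$
has one zero if $|y_{e_-}|<|y_v|<|y_{e_+}|$ on the boundary, and none otherwise. Hence, all intersections are transversal.

\subsubsection{Two necks}
A neck meets itself where $\sigma_e=2\cos(\pi i/w_e)\sqrt{q_e}$ for an integer $0<i<w_e$. Each of these equations has one simple root, so the crossings are transversal.

The intersection index of two necks $e$, $e'$ in the same column is the sum of the winding numbers of the four differences $y_{e_\pm}-y_{e'_\pm}$. It equals~$2$ for two necks of shelves. In all other cases, both floors of one neck are higher than both floors of the other, and the index is~$0$.

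\subsubsection{Two floors of levels $t_v>t_{v'}$}
For $|x|\ge1/r$, each function~$y_v$ is close in ratio to a constant multiple of~$x^{d_v}$, and $xy_v'/y_v=d_v+O(mr)$. Thus, in this region, the floors are disjoint if $d_v=d_{v'}$ and transversal otherwise.

For $|x|\le1/r$, Lemma~\ref{sizes}\eqref{s1} shows that they can meet only within~$r$ of~$\tau$, of an end of~$v$, or of an anchor of~$v'$. Near~$\tau$, the index is $\nu_v$ if $v$ is a row and $0$ otherwise. If $v$ is not a roof, the index is~$1$ near each end of~$v$, and it is~$1$ over the annulus $\eta^2<|x-b_e|<r$ about each anchor of~$v'$. If $v$ is a roof, then Lemma~\ref{sizes}\eqref{s2} leaves, apart from~$\tau$, only the disks of radius~$\eta^2$ about its ends, each contributing at most~$1$.

\subsubsection{Two floors of the same level}
The total index, including the points at infinity other than~$O$, is at most $\max\{d_v,d_{v'}\}$ plus the number of finite poles of $R_v$ and~$R_{v'}$. This bound is $1$ for two shelves, $2$ for a shelf and a row, at most~$6$ for two beams, and $3$ for two straight beams.

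In the last case, the intersections are transversal. Indeed, in the scaffold, $R_v-R_{v'}$ has three simple zeros, at $B_1$, $B_2$, and the crossing of the two lines. On circles of a small fixed radius about them, its modulus is at least~$c\eta$, whereas the perturbation is $O(\eta^\kappa)$. Hence, three distinct zeros persist.

\subsection{Proof of Proposition~\ref{types}}
The point~$O$ has five branches of fixed types, with intersection indices at most~$m^2$. This gives $m^{O(1)}$ possibilities.

Next, consider a point lying on two necks of shelves. By~\ref{pieces}, its branches belong to at most $4s$ necks, the top, and at most $4s+1$ floors of a common level, and all pairwise indices are at most~$2$. Its type is therefore given by a partition of an integer not exceeding $8s+2$. Since $s=O(\log m)$, there are at most $\exp O(\sqrt s)\le\sqrt m$ such types. Each occurs at most $m^2$ times, which gives $\exp O(m)$ possibilities.

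All remaining singular points have smooth branches. Define the \emph{excess} of such a point as the sum, over all pairs of its branches, of the intersection index minus one. By~\ref{pieces}, only the following pairs contribute, each by $O(1)$:
\begin{itemize}
\item a neck and the top;
\item one of the five rows with $\nu_j>1$ and another floor;
\item a shelf and the row on which it is pinned;
\item a cubic or the quartic and another beam.
\end{itemize}
There are at most $m$ floors and fewer than $m+g$ necks. Hence, the total excess is~$O(n)$.

The multiplicities~$k$ of these points satisfy $\sum\binom k2\le m^2$. By the standard bound on partitions, they can be chosen in $\exp O(m)$ ways. The type of a point of excess $E>0$ is determined by its multiplicity and a rooted tree with $O(E)$ vertices: the tree of infinitely near multiple points, with a leaf for each branch that is tangent to another one. Listing these points by increasing multiplicity, we obtain an ordered forest with $O(n)$ vertices and a monotone sequence of $O(n)$ positive integers not exceeding~$m$. Both can be chosen in $\exp O(n)$ ways. \qed

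\section{The fundamental group}\label{S.group}

\subsection{A central meridian}

\begin{proposition}\label{abelian}
For each curve~$C$ of Proposition~\ref{exist}, one has $\pi_1(\PP^2\sminus C)=\Z_m$.
\end{proposition}

\begin{proof}
The equation of~$C$ is monic in~$y$. By the Zariski--van Kampen theorem, $\pi_1(\C^2\sminus C)$ is generated by the meridians in a generic vertical fiber. They are conjugate because $C$ is irreducible, so it suffices to show that one of them is central.

Let $J$ be the arc $K-1\le X\le K$ in the $x$-line. There are no necks near~$J$. By Lemma~\ref{sizes}, the rows and shelves have pairwise distinct orders of magnitude there, much larger than the beams, and all floors but the top stay in the disk $|y|<\rho:=2Mt_{7T-1}$.

Over an inner point of~$J$, the beams
$$
Y=K-1,\qquad Y=X,\qquad Y=K,\qquad Y=X+1
$$
give four consecutive points of the real $Y$-axis, and no other floor approaches the segment that they span. At $X=K-1$, the first point meets the second and the third meets the fourth. At $X=K$, the second meets the third. The beams have no other crossings over~$J$. The passage from the scaffold to~$C$ moves the beams by $O(\eta^\kappa)$, which does not affect this picture outside the disks of radius~$\eta^2$ about the endpoints of~$J$.

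In a fiber over an inner point, choose a geometric basis with the base point $y=\rho$ as follows. Take the standard meridians $\gamma_1,\ldots,\gamma_4$ of the four points, joined to the base point by a common tail. Add meridians of the other floors in the disk $|y|\le\rho$, avoiding the segment, and a meridian~$\lambda$ of the top in the region $|y|\ge\rho$.

Let $D$ be the disk of radius~$\eta^2$ about an endpoint of~$J$. Over~$D$, the floors other than the top stay in disjoint closed disks, one for each crossing pair and one for each remaining floor. Let $\Omega$ be the complement of these disks in $\{|y|<3\rho\}$. By Lemma~\ref{sizes}\eqref{s2} and Rouch\'e's theorem, $y_{7T}$ maps a domain $D'\subset D$ biholomorphically onto $\{|y|<3\rho\}$. Hence, $(D'\times\Omega)\sminus C$ is an oriented bundle over~$\Omega$ whose fiber is a punctured disk, and the meridian of the top is central in its fundamental group.

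Move the fiber along~$J$ and then into~$D'$, keeping $|y_{7T}|\ge2\rho$. It follows that $\lambda$ commutes with all loops that can be moved into~$\Omega$. For $X=K$, these include $\gamma_2\gamma_3$ and all basis elements in $|y|\le\rho$ other than $\gamma_2$, $\gamma_3$. For $X=K-1$, they include $\gamma_1\gamma_2$. Together with~$\lambda$, these elements generate the group.
\end{proof}

\section{The count}\label{S.count}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
First, we count decorated plans. In~\ref{plans}\eqref{light}, choose the three pins associated with each shelf in turn. Since $\ell\le sT$ and $s=O(L)$, the restrictions leave at least $T/2$ values for each of the six indices. As $\ell=m-O(m/L)$ and $\log T\ge L-O(\log L)$, the number of choices is at least
$$
(T/2)^{6\ell}(s!)^{-2T}\ge\exp\bigl(6mL-O(m\log L)\bigr).
$$

In~\ref{plans}\eqref{heavy}, one has $g_i\le n/T\le T$, and the columns of the $i$-th group of necks can be chosen in $\binom T{g_i}$ ways. The number of choices of the weights and decorations is the coefficient of~$t^T$ in $(\sum_w w^2t^w)^{g_i}$. Since $w^2\ge\binom{w+1}2$, it is at least the coefficient of~$t^T$ in $t^{g_i}(1-t)^{-3g_i}$. Thus, the number of choices is at least
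$$
\prod_i\binom T{g_i}\binom{T+2g_i-1}{3g_i-1}
\ge\prod_i\Bigl(\frac T{3g_i}\Bigr)^{4g_i-1}
\ge\Bigl(\frac{T^2}{3n}\Bigr)^{4g-T}
\ge\exp\bigl(4gL-O(n\log L)\bigr).
$$

Next, each curve arises from at most $2^n$ decorated plans. Indeed, the rows and shelves, together with the pins of the shelves, are recognized by their orders of magnitude over~$J$. The components of the curve over the disks~$D_k$ and their winding numbers determine the necks and ends, with their columns and weights. Over its disk, a pinned end meets the top once, and a pinned neck meets it at most twice, see~\ref{neck.floor}. For each pinned neck, select the point of its annulus that serves as the pin; there are at most $2^n$ choices.

The ordinates of the selected points, and of those on the ends, determine the rows of all pins, and hence the plan. The unique representation in the proof of Proposition~\ref{converse} and the crossings in Proposition~\ref{scaffold} then determine the point of~$\CB$. Finally, continue $U_e$ over the annulus as a root~$u$ of $y/A_e^{w_e}$. Then $q_e$ is the product of the two values of~$u$, and $u_e$ is its value at the pin. This recovers the decoration.

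Each projective equivalence class contains at most $m^8$ of our curves, since the normalized coordinates are determined by the choice of $O$, $B_1$, $B_2$, $p_0$ among the singular points. The curves are rigid by Proposition~\ref{exist}; hence, they represent at least $\exp\bigl((6m+4g)L-O(n\log L)\bigr)$ distinct families. By Proposition~\ref{types}, a fraction at least $\exp(-O(n))$ of these families share one set of singularities. Their fundamental groups are given by Proposition~\ref{abelian}. \qed

\subsection{An application to Severi degrees}
Comparing Theorem~\ref{th.main} with~\eqref{eq.upper}, we see that Lemma~\ref{severi} is sharp. (For a fixed genus, much finer asymptotics are available, see~\cite{GTX}.)

\begin{corollary}\label{cor.severi}
Uniformly for $L\ge L_0$, one has
$$
\log N_{m,g}=3(m+g)L+O(n\log L).
$$
\end{corollary}

\subsection{Open questions}\label{questions}
Proposition~\ref{bezout}, applied to the space of all curves, bounds the total number of families of degree~$m$ by $\exp(3(m-1)^2)$. Together with Theorem~\ref{th.main}, this shows that $\max_g\log Z(m,g)$ has order~$m^2$. The maximum is attained for $g\asymp m^2$, where our error terms are also of order~$m^2$, and the leading constant is not determined here.

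As in~\cite{Deg}, the curves are distinguished up to equisingular deformation. I do not know how many homeomorphism types the pairs $(\PP^2,C_i)$ represent; the two equivalence relations differ in general, see~\cite{RS}.

\begin{thebibliography}{99}

\bibitem{BM} E.~Brugall\'e, G.~Mikhalkin, \emph{Enumeration of curves via floor diagrams}, C.~R. Math. Acad. Sci. Paris \textbf{345} (2007), 329--334.

\bibitem{Deg} A.~Degtyarev, \emph{Zariski $k$-plets via dessins d'enfants}, Comment. Math. Helv. \textbf{84} (2009), 639--671; arXiv:0710.0279.

\bibitem{Dimca} A.~Dimca, \emph{Milnor numbers and multiplicities of dual varieties}, Rev. Roumaine Math. Pures Appl. \textbf{31} (1986), 535--538.

\bibitem{EH} C.~J.~Earle, R.~S.~Hamilton, \emph{A fixed point theorem for holomorphic mappings}, Proc. Sympos. Pure Math. \textbf{16} (1970), 61--65.

\bibitem{FM} S.~Fomin, G.~Mikhalkin, \emph{Labeled floor diagrams for plane curves}, J.~Eur. Math. Soc. \textbf{12} (2010), 1453--1496.

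\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{GPS} J.~E.~Goodman, R.~Pollack, B.~Sturmfels, \emph{The intrinsic spread of a configuration in $\mathbb R^d$}, J.~Amer. Math. Soc. \textbf{3} (1990), 639--651.

\bibitem{GLS} G.-M.~Greuel, C.~Lossen, E.~Shustin, \emph{Castelnuovo function, zero-dimensional schemes and singular plane curves}, J.~Algebraic Geom. \textbf{9} (2000), 663--710.

\bibitem{GTX} S.~Guo, G.~Tian, T.~Xu, \emph{All-genus large-degree asymptotics for Gromov--Witten invariants of the projective plane}, arXiv:2608.18883.

\bibitem{KS} Vik.~S.~Kulikov, E.~Shustin, \emph{On rigid plane curves}, arXiv:1501.03777.

\bibitem{Le} L\^e D\~ung Tr\'ang, \emph{Une application d'un th\'eor\`eme d'A'Campo \`a l'\'equisingularit\'e}, Indag. Math. \textbf{35} (1973), 403--409.

\bibitem{LR} L\^e D\~ung Tr\'ang, C.~P.~Ramanujam, \emph{The invariance of Milnor's number implies the invariance of the topological type}, Amer. J. Math. \textbf{98} (1976), 67--78.

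\bibitem{LP} M.~L\"onne, M.~Penegini, \emph{On Zariski multiplets of branch curves from surfaces isogenous to a product}, arXiv:1809.09854.

\bibitem{Mikhalkin} G.~Mikhalkin, \emph{Enumerative tropical algebraic geometry in $\mathbb R^2$}, J.~Amer. Math. Soc. \textbf{18} (2005), 313--377.

\bibitem{RS} P.~Ren, E.~Shustin, \emph{Anti-Zariski pairs}, arXiv:2606.20268.

\bibitem{Shustin} E.~Shustin, \emph{A tropical approach to enumerative geometry}, St.~Petersburg Math. J. \textbf{17} (2006), 343--375.

\bibitem{Zariski} O.~Zariski, \emph{On the problem of existence of algebraic functions of two variables possessing a given branch curve}, Amer. J. Math. \textbf{51} (1929), 305--328.

\end{thebibliography}

\end{document}
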